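# A one-ball proof of the Durand–Jaramillo theorem on $N^{1,\infty}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Jaramillo proved that, in a complete doubling metric measure space, a Poincaré inequality yields short curves that spend zero length in a given null set. They deduced that $N^{1,\infty}=\mathrm{LIP}^\infty$, and that $N^{1,\infty}=D^\infty$ under a local Poincaré inequality. We give a short proof from the definitions. One application of the Poincaré inequality, to one Lipschitz function on one ball, produces half of the required curve, and repeating this step produces the rest. We also give a short proof of their Banach–Stone theorem, without its quasiconvexity hypothesis.

## 1. Introduction

### Definitions

Let $(X,d)$ be a metric space. For $f:X\to\mathbb R$, let $\mathrm{LIP}(f)$ be the Lipschitz constant of $f$, and put
$$\operatorname{Lip}f(x)=\limsup_{y\to x,\ y\ne x}\frac{|f(x)-f(y)|}{d(x,y)},$$
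with value $0$ at isolated points. The same definition applies to maps between metric spaces. Let $D(X)$ be the space of functions with $\sup_X\operatorname{Lip}f<\infty$; these are continuous. Let $D^\infty(X)$ be the space of bounded functions in $D(X)$, and $\mathrm{LIP}^\infty(X)$ the space of bounded Lipschitz functions.

Let $\mu$ be a Borel regular measure on $X$ which is *doubling*:
$$0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty\qquad(x\in X,\ r>0).$$
Write $u_B$ or $\operatorname{avg}_B u$ for the mean of $u$ over $B$.

A Borel function $g:X\to[0,\infty]$ is an *upper gradient* of $f$ if $|f(x)-f(y)|\le\int_\gamma g\,ds$ for all $x,y$ and every nonconstant rectifiable curve $\gamma$ from $x$ to $y$. It is an *$\infty$-weak upper gradient* if this holds outside a curve family $\Gamma$ of zero $\infty$-modulus. Zero $\infty$-modulus means that there are Borel functions $\rho_n\ge0$ with
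$$\rho_n\le 1/n\ \text{ a.e.},\qquad \int_\gamma\rho_n\,ds\ge1\ \text{ for all }\gamma\in\Gamma. \tag{1}$$

Let $\mathcal E(f)$ be the infimum of $\|g\|_{L^\infty}$ over the $\infty$-weak upper gradients of $f$. The space $\widetilde N^{1,\infty}(X)$ consists of the everywhere defined Borel functions with $\|f\|_{L^\infty}+\mathcal E(f)<\infty$. The Newtonian space $N^{1,\infty}(X)$ is its quotient by the kernel of this seminorm.

Fix $C_P\ge1$. We say that **(P)** holds on the ball $B=B(z,r)$ if
$$\operatorname{avg}_B|u-u_B|\le C_P\,r\,\|g\|_{L^\infty(X)} \tag{P}$$
whenever $u:X\to\mathbb R$ is continuous and bounded on balls, and $g$ is an upper gradient of $u$. It holds *globally* if it holds on every ball. It holds *locally* if each $x\in X$ has an $R>0$ such that it holds on all $B(z,r)$ with $d(z,x)<R$ and $r<R$.

The weak $p$-Poincaré inequality has right-hand side $C_pr(\operatorname{avg}_{\lambda B}g^p)^{1/p}\le C_pr\|g\|_{L^\infty}$. So, for any $p\in[1,\infty]$ and any dilation $\lambda$, it implies (P) globally. The local weak $p$-Poincaré inequality of [DJ, Definition 5.18] likewise implies (P) locally.

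### Statements

Put
$$K=9\,C_\mu^5\,C_P .$$

**Theorem A.** *Let $X$ be complete and $\mu$ doubling. Let $\mu(N)=0$ and $x,y\in X$. Suppose that* (P) *holds on every ball $B(z,r)$ with $d(z,x)\le Kd(x,y)$ and $r\le 2d(x,y)$. Then there is a $1$-Lipschitz curve*
$$\gamma:[0,Kd(x,y)]\to X$$
*from $x$ to $y$ such that $\gamma(t)\notin N$ for almost every $t$.*

For such a curve, and any Borel $\rho\ge0$ with $\rho\le M$ off $N$,
$$\int_\gamma\rho\,ds\le\int_0^{Kd(x,y)}\rho(\gamma(t))\,dt\le MKd(x,y). \tag{2}$$
Theorem 5.14 of [DJ] states that, given $0\le\rho\in L^\infty$, any two points outside some null set are joined by a curve with $\ell(\gamma)\le Kd(x,y)$ and $\int_\gamma\rho<\infty$. Taking $N=\{\rho>\|\rho\|_{L^\infty}\}$ in Theorem A gives this for all pairs of points.

**Theorem B.** *Let $X$ be complete and $\mu$ doubling.*

1. *If* (P) *holds locally, then $N^{1,\infty}(X)=D^\infty(X)$, and $\mathcal E(f)\le\sup_X\operatorname{Lip}f\le K\mathcal E(f)$ on this space.*
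2. *If* (P) *holds globally, then also $N^{1,\infty}(X)=\mathrm{LIP}^\infty(X)$, and $\mathcal E(f)\le\mathrm{LIP}(f)\le K\mathcal E(f)$ on this space.*

*In both cases each class in $N^{1,\infty}(X)$ consists of a single function $f$, and $\|f\|_{L^\infty}=\sup_X|f|$.*

This contains Corollaries 5.16 and 5.19 of [DJ]. Corollary 5.16 also lists the Hajłasz space $M^{1,\infty}$. That space equals $\mathrm{LIP}^\infty$ with equivalent norms, because by definition its elements are the $L^\infty$ functions that are Lipschitz off a null set, and the complement of a null set is dense.

Theorems A and B are the main result. Section 5 treats the other principal result of [DJ], the Banach–Stone theorem, independently.

### Previous results and proofs

The proof in [DJ] adapts an argument of [JJRRS]. It uses Semmes's theorem that $X$ is quasiconvex [Ch, Theorem 17.1], lower semicontinuous majorants of $\rho$, the weak-type maximal inequality, a telescoping chain of balls, and the Arzelà–Ascoli theorem.

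Durand-Cartagena, Jaramillo and Shanmugalingam [DJS1], [DJS2, Theorem 3.1] later obtained the sharp form. In a locally complete doubling space, the $\infty$-Poincaré inequality is equivalent to the existence of such curves between all pairs of points. García-Bravo, Ikonen and Zhu [GIZ] localized this, and characterized the equality of the Sobolev and Lipschitz spaces for infinitesimally doubling measures.

The standard route to these results studies the curve distance $z\mapsto\inf_\gamma\int_\gamma g\,ds$, which is not known beforehand to be finite or continuous. Its measurability is a theorem of [JJRRS], and its regularity is obtained through Lebesgue differentiation. If one only wants a Lipschitz representative of a Sobolev function, there is also the classical telescoping argument at Lebesgue points [HKST, Chapter 8]. That argument needs no completeness, but it too rests on the differentiation theorem, and it produces no curves.

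For $N=\emptyset$, Theorem A is Semmes's theorem, of which Kleiner and Mackay gave a short proof [KM, Appendix A]. They use $\varepsilon$-chains to obtain a curve between two small balls, and then fill the gaps repeatedly. Passing from $\varepsilon$-chains to a limit curve gives no control of the length spent in $N$.

### What is new

The conclusions of Theorems A and B are known; the contribution is the proof. We replace the curve distance by a distance that also allows jumps, at the fixed price $2K$ per unit length. This function is Lipschitz by construction. The price is low enough for the Poincaré inequality on a single ball to give a pointwise bound. It is also high enough for that bound to force the jumps to cover less than half the distance.

The proof therefore needs no prior quasiconvexity theorem, maximal function, covering lemma, Lebesgue points, measurability theorem, telescoping sum or compactness. It uses only elementary properties of arc length and the extension of a Lipschitz map from a dense set. One argument covers both the local and the global case.

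I take the comparison of two small balls inside a large one, and the repeated filling of gaps, from [KM]. Curves with gaps are also a basic tool in Bate–Li [BL] and Eriksson-Bique [EB]; see [EB, Proposition 3.6] for gap filling.

## 2. Proof of Theorem A

By Borel regularity we may assume that $N$ is Borel. We allow two kinds of step from one point to another:

- a *jump*, whose cost is $2K$ times the distance between the points;
- a *walk* along a rectifiable curve $\sigma$ with $\int_\sigma\chi_N\,ds=0$, whose cost is the length of $\sigma$.

A *route* is a finite succession of steps. Its cost is the sum of their costs.

**Lemma.** *Let $r=d(a,b)>0$, and suppose that* (P) *holds on $B=B(a,2r)$. Then some route from $a$ to $b$ costs less than $Kr$.*

*Proof.* Let $u(z)$ be the infimum of the costs of routes from $a$ to $z$. Then $u(a)=0$, and appending a jump shows that $u$ is $2K$-Lipschitz.

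Let $g=1$ off $N$ and $g=\infty$ on $N$, so that $\|g\|_{L^\infty}=1$. A curve $\sigma$ with $\int_\sigma g\,ds<\infty$ is a walk, in either direction, of cost $\int_\sigma g\,ds$. Appending this walk shows that $g$ is an upper gradient of $u$.

Let $z\in\{a,b\}$ and $B_z=B(z,r/8)$. Since $B_z\subset B\subset B(z,4r)$, we have $\mu(B)\le C_\mu^5\mu(B_z)$. Hence
$$|u(z)-u_B|\le\operatorname{avg}_{B_z}|u(z)-u|+\operatorname{avg}_{B_z}|u-u_B|\le 2K\frac r8+C_\mu^5C_P\,2r=\Big(\frac14+\frac29\Big)Kr<\frac{Kr}2 .$$
Adding the estimates for $z=a$ and $z=b$ gives $u(b)<Kr$. ∎

*Proof of Theorem A.* Assume $x\ne y$, and let $I=[0,Kd(x,y)]$. We define $\gamma$ on increasing sets $E_0\subset E_1\subset\cdots\subset I$, each a finite union of points and closed intervals, so that:

- $\gamma$ is $1$-Lipschitz on $E_n$, and $\gamma(t)\notin N$ for almost every $t\in E_n$;
- each *gap*, meaning a component $(s,t)$ of $I\setminus E_n$, satisfies $t-s=Kd(\gamma(s),\gamma(t))$;
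- $|I\setminus E_n|\le2^{-n}|I|$.

Let $E_0$ consist of the two endpoints of $I$, mapped to $x$ and $y$.

Given $E_n$, consider a gap $(s,t)$. Put $a=\gamma(s)$, $b=\gamma(t)$ and $r=d(a,b)$, so that $t-s=Kr$. Then $d(a,x)\le s\le Kd(x,y)$ and $r\le d(x,y)$, so the Lemma gives a route from $a$ to $b$. Discard its steps of zero cost. If its walks have total length $W$ and its jumps cover total distance $J$, then
$$W+2KJ<Kr .$$
In particular $J<r/2$, and so $W\ge r-J>0$.

Divide $[s,t]$ into consecutive intervals, one for each step, and map the division points to the successive endpoints of the steps. Give a jump of distance $\delta$ an interval of length $K\delta$; its interior is a new gap. The remaining time $Kr-KJ$ exceeds $W$. Use it to traverse the walks at the constant speed $W/(Kr-KJ)\in(0,1)$. During the walks, $\gamma$ is outside $N$ at almost every time. The new gaps have total length $KJ<(t-s)/2$.

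Doing this in every gap defines $E_{n+1}$. The map $\gamma$ is $1$-Lipschitz along each walk and, as $K\ge1$, across each gap. By the triangle inequality it is $1$-Lipschitz on $E_{n+1}$. This completes the induction.

The set $\bigcup_nE_n$ has full measure in $I$, so it is dense. Since $X$ is complete, $\gamma$ extends to a $1$-Lipschitz map on $I$. The extension adds only a null set of times, so $\gamma(t)\notin N$ for almost every $t\in I$. ∎

## 3. Proof of Theorem B

Let $f\in\widetilde N^{1,\infty}(X)$. Let $g\in L^\infty$ be an $\infty$-weak upper gradient of $f$, with exceptional family $\Gamma$ and functions $\rho_n$ as in (1). The set
$$N=\{g>\|g\|_{L^\infty}\}\cup\bigcup_n\{\rho_n>1/n\}$$
is null. Suppose that Theorem A applies to $x\neq y$, and let $\gamma$ be the resulting curve. By (2), $\int_\gamma\rho_n\,ds\le Kd(x,y)/n<1$ for large $n$, so $\gamma\notin\Gamma$. Using (2) again,
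$$|f(x)-f(y)|\le\int_\gamma g\,ds\le K\|g\|_{L^\infty}\,d(x,y). \tag{3}$$

If (P) holds locally, then (3) holds for every $x$ and all $y$ close enough to $x$. Thus $\sup_X\operatorname{Lip}f\le K\mathcal E(f)$. If (P) holds globally, then (3) holds for all $x,y$, and $\mathrm{LIP}(f)\le K\mathcal E(f)$. (If infinite values of $f$ are allowed initially, (3) rules them out, because $f$ is finite on a dense set.)

In both cases $f$ is continuous. Since balls have positive measure, $\sup_X|f|=\|f\|_{L^\infty}$. In particular, the seminorm of $\widetilde N^{1,\infty}(X)$ has trivial kernel, so each class is a single function.

Conversely, let $f\in D^\infty(X)$ and $M>\sup_X\operatorname{Lip}f$. Let $\sigma:[0,\ell]\to X$ be parametrized by arc length. The set
$$\{t:\ |f(\sigma(t))-f(\sigma(0))|\le Mt\}$$
is closed and contains $0$. Its largest element $t_0$ must be $\ell$, since otherwise $|f(\sigma(t))-f(\sigma(t_0))|\le M(t-t_0)$ for $t$ slightly larger than $t_0$, contradicting maximality. So the constant $M$ is an upper gradient of $f$. Therefore $f\in\widetilde N^{1,\infty}(X)$ and
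$$\mathcal E(f)\le\sup_X\operatorname{Lip}f\le\mathrm{LIP}(f).$$
Since $\mathrm{LIP}^\infty(X)\subset D^\infty(X)$, both parts follow. ∎

## 4. Two complements

Neither remark is needed for Theorems A and B.

**Locally complete spaces.** Remark 5.15 of [DJ] states without proof that completeness can be replaced by local compactness, and [DJS2] assumes only local completeness. Our proof covers this case with a short addition.

The proof of Theorem A uses only completeness of the closed ball $\overline B(x,Kd(x,y))$. So if $X$ is locally complete and (P) holds locally, its conclusion holds for every $x$ and all $y$ near $x$. This already gives Theorem B(1).

Now let (P) hold globally, and let $r=d(x,y)>0$ be arbitrary. Let $w(z)\in[0,\infty]$ be the infimum of the lengths of walks from $x$ to $z$, and put $v=\min\{w,Kr\}$. Every point $a$ is joined to all nearby points $b$ by walks of length at most $Kd(a,b)$, so $v$ is continuous. The function $g$ of the Lemma is an upper gradient of $v$.

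Here we do use the classical telescoping sum. Put $B=B(x,2r)$ and, for $z\in\{x,y\}$, put $B_j=B(z,2^{-j}r)$. By continuity, doubling and (P),
$$|v(z)-v_B|\le|v_{B_0}-v_B|+\sum_{j\ge0}|v_{B_{j+1}}-v_{B_j}|\le2C_\mu^2C_Pr+2C_\mu C_Pr\le\tfrac49Kr .$$
Since $v(x)=0$, we get $v(y)<Kr$. So some walk from $x$ to $y$ has length less than $Kr$. Parametrized at constant speed on $[0,Kr]$, it satisfies the conclusion of Theorem A. Theorem B(2) follows as before.

**A version without doubling.** Let $X$ be complete, and drop both doubling and (P). Assume instead that $\mathrm{LIP}(f)\le C\mathcal E(f)$ for all bounded Lipschitz $f$, where $C\ge1$. Take any $K>C$.

In the Lemma, apply this assumption to $\min\{u,Kr\}$, which also has upper gradient $g$. It gives $u(b)\le Cr<Kr$. The rest of the proof is unchanged, so the conclusion of Theorem A holds for all $x,y$ and every $K>C$. For complete spaces, this proves the implication (3)⇒(2) of [GIZ, Theorem 1.5] without the infinitesimal doubling assumption made there.

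## 5. The Banach–Stone theorem

Theorem 4.7 and Corollary 4.8 of [DJ] give the next result for complete, *locally radially quasiconvex* spaces. That hypothesis is used there to prove that $D^\infty(X)$ is a Banach space, so that the closed graph theorem applies. We avoid both the hypothesis and the completeness proof by applying uniform boundedness twice on $\mathrm{LIP}^\infty(X)$. We also avoid constructing the space of homomorphisms.

The separated-subsequence argument below is taken from [DJ, Lemma 4.6]. The idea of testing a map by composing it with real functions comes from [GJ] and [DJ]. Related results for asymmetric distances are in [DJV].

**Theorem C.** *For nonempty complete metric spaces $X$ and $Y$, the following are equivalent.*

- (a) *There is a bijection $h:Y\to X$ such that $\operatorname{Lip}h$ and $\operatorname{Lip}h^{-1}$ are bounded.*
- (b) *$D^\infty(X)$ and $D^\infty(Y)$ are isomorphic as unital algebras.*
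- (c) *$D^\infty(X)$ and $D^\infty(Y)$ are isomorphic as unital vector lattices.*
- (d) *$D(X)$ and $D(Y)$ are isomorphic as unital vector lattices.*

*Proof.* Under (a), the map $f\mapsto f\circ h$ gives (b), (c) and (d), because $\operatorname{Lip}(f\circ h)(y)\le\operatorname{Lip}f(h(y))\operatorname{Lip}h(y)$.

Conversely, each of (b), (c) and (d) gives a linear bijection $T:D^\infty(X)\to D^\infty(Y)$ such that $T1=1$ and both $T$ and $T^{-1}$ preserve order. For (c) this is clear. For (d), restrict to the functions lying between two constants. For (b), if $f\ge0$ and $\varepsilon>0$, then $\sqrt{f+\varepsilon}\in D^\infty(X)$. So $Tf+\varepsilon$ is a square, and hence $Tf\ge0$. The same applies to $T^{-1}$.

*Step 1: $T$ is composition with a bijection.* Fix $y\in Y$, and put $e_y=\min\{d(\cdot,y),1\}$ and $e=T^{-1}e_y\ge0$. Then $\inf e=0$, because $e\ge c>0$ would give $e_y\ge c$. Choose $x_n\in X$ with $e(x_n)\to0$.

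For $f\in D^\infty(X)$, the function $Tf$ is bounded and $\operatorname{Lip}(Tf)(y)<\infty$. So there is a constant $C_{f,y}$ with
$$|Tf-Tf(y)|\le C_{f,y}\,e_y\quad\text{on }Y. \tag{4}$$
Applying $T^{-1}$ gives $|f-Tf(y)|\le C_{f,y}\,e$ on $X$. Hence $f(x_n)\to Tf(y)$ for every $f\in D^\infty(X)$.

The sequence $(x_n)$ has a Cauchy subsequence. Otherwise it would have an $\varepsilon$-separated subsequence for some $\varepsilon>0$. With $A$ the set of even-numbered terms of that subsequence, the function $\min\{d(\cdot,A),\varepsilon\}$ would then fail to converge along $(x_n)$.

Let $h(y)\in X$ be the limit of a Cauchy subsequence. Then $Tf(y)=f(h(y))$ for all $f$. Symmetrically, $T^{-1}$ is composition with a map $X\to Y$. Bounded Lipschitz functions separate points, so this map is the inverse of $h$.

*Step 2: $\operatorname{Lip}h$ is bounded.* Give $\mathrm{LIP}^\infty(X)$ its usual complete norm $\|f\|=\max\{\sup|f|,\mathrm{LIP}(f)\}$. We use the uniform boundedness principle: a pointwise bounded family of continuous seminorms on a Banach space is bounded by a constant multiple of the norm.

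First fix $y$. The continuous seminorms
$$f\mapsto\frac{|f(h(y'))-f(h(y))|}{d(y',y)},\qquad y'\ne y,$$
are pointwise bounded by (4), hence uniformly bounded. Therefore the seminorm $q_y(f)=\operatorname{Lip}(f\circ h)(y)$ is continuous.

Next, the family $(q_y)_{y\in Y}$ is pointwise bounded, because $f\circ h\in D^\infty(Y)$. So $q_y(f)\le C\|f\|$, with $C$ independent of $y$ and $f$.

Take $f=\min\{d(\cdot,h(y)),1\}$, which has norm at most $1$. Continuity of $f\circ h$ shows that $h$ is continuous at $y$, and then $\operatorname{Lip}h(y)=q_y(f)\le C$. The same argument applies to $h^{-1}$. ∎
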